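# A renewal comparison theorem for hitting and escape statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin, Demers and Todd studied the probability $\mu(\tau_U>t)$ of avoiding a shrinking hole $U$ along the curves $t=s\mu(U)^{-\alpha}$, under large deviation assumptions on a first return time. We remove these assumptions and treat all paths at once. For an arbitrary return time tail, $\mu(\tau_U>t)$ equals the survival probability of an independent renewal process killed at each renewal with probability $(\theta+o(1))\mu(U)/\mu(Y)$, uniformly in large $t$. Here $Y$ is the inducing set and $\theta$ is the extremal index. This gives a necessary and sufficient condition for the Bruin–Demers–Todd limit to equal $\theta$, settles the polynomial and critical stretched exponential cases that they left open, and locates a sharp cutoff between exponential and polynomial escape.

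## 1. Introduction

Let $f:X\to X$ preserve an ergodic probability measure $\mu$, and put $\tau_A(x)=\inf\{n\ge1:f^nx\in A\}$. For holes $U_r$ shrinking to a point $z$, define
$$L(r,t)=\frac{-\log\mu(\tau_{U_r}>t)}{t\,\mu(U_r)},\qquad L_{\alpha,s}=\lim_{r\to0}L\big(r,\lfloor s\mu(U_r)^{-\alpha}\rfloor\big).$$
The case $\alpha=1$ is the hitting time law. The case $\alpha=\infty$, meaning $t\to\infty$ and then $r\to0$, is the local escape rate.

### Known results

Bruin, Demers and Todd [BDT, Theorem 2.1] proved that $L_{\alpha,s}=\theta$ for all $\alpha$, for a class of interval maps with a spectral gap. Here $\theta=1$ at non-periodic points, and $\theta=1-e^{S_p\varphi(z)}$ at points of period $p$, where $\varphi$ is the potential. Their proof builds on Keller and Liverani [KL].

When only a first return map belongs to that class, their conclusions depend on large deviation bounds for the return time [BDT, Theorem 3.2 and §3.2].

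* Exponential bounds give $L_{\alpha,s}=\theta$ for all $\alpha>0$.
* Bounds of order $e^{-cn^\gamma}$ give $L_{\alpha,s}=\theta$ for $\alpha<1/(1-\gamma)$. A lower bound of this order on the tail gives $L_{\alpha,s}=0$ for $\alpha>1/(1-\gamma)$. The critical exponent is not covered.
* Rates between polynomial and stretched exponential give $\theta$ for $\alpha\le1$ and $0$ for $\alpha>1$.
* Bounds of order $n^{-\beta}$ give the value $\theta$ only for $1/(1+\beta)<\alpha\le1$. They describe an obstruction to their method for smaller $\alpha$.

Later work on these limits concerns systems with exponential escape: $\phi$-mixing systems [HY, DHY, Sh] and Misiurewicz–Thurston maps [DT].

For polynomial tails and a *fixed* hole, the order of $\mu(\tau_U>t)$ was found by Demers and Fernandez [DF] and by Su [Su]. The sharpest result I know is the two-term expansion of Bunimovich and Su [BS]. Its remainder depends on the hole, so it does not control joint limits in $r$ and $t$.

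For geometric sums of *independent* heavy-tailed variables, uniform asymptotics and transition points are known in queueing theory [OBG, OG, DK].

### What is new

1. Theorem A compares $\mu(\tau_U>t)$ with an independent model, uniformly in $t$ and without multiplicative or additive constants. It makes no assumption on the size or regularity of the tail.
2. Theorem B and its corollary fill the gaps listed above, and show exactly when $L_{\alpha,s}=\theta$.
3. Theorem C gives an expansion for regularly varying tails that is uniform in the hole, and identifies the cutoff time.

Separating long from short excursions and applying Chernoff bounds to the short ones is the classical truncation method for heavy-tailed sums. The extremal index enters as in [KL]. The main new step is to truncate at the scale $1/\mu(U)$ and compare the resulting pieces in stochastic order. This order is preserved by convolution, so the errors from arbitrarily many long excursions can be absorbed into the killing rate.

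## 2. Setting and results

Fix $Y\subset X$ with $\mu(Y)>0$. Put
$$R=\tau_Y|_Y,\qquad F=f^R,\qquad \nu=\mu(\cdot\mid Y).$$
By Kac's lemma, $\int R\,d\nu=1/\mu(Y)$. Let $P$ be the transfer operator of $(F,\nu)$. Unmarked integrals are with respect to $\nu$, and $t$ is always a positive integer.

The holes are sets $U=U_r\subset Y$ with $0<u:=\nu(U)\to0$ as $r\to0$. Write
$$P_U\psi=P(1_{Y\setminus U}\psi),\qquad \sigma(y)=\inf\{n\ge1:F^ny\in U\}.$$

Let $(\mathcal B,\|\cdot\|)$ be a Banach space contained in $L^\infty(\nu)$, with $\|1\|=1$ and $|\cdot|_\infty\le\|\cdot\|$. We use the following hypotheses, with constants $C_0\ge1$ and $\rho\in(0,1)$.

* **(H1)** $\|P^n\psi-\int\psi\|\le C_0\rho^n\|\psi\|$ for $n\ge0$.
* **(H2)** $\|P(1_{\{R=n\}}\psi)\|\le C_0\,\nu(R=n)\|\psi\|$ for $n\ge1$.
* **(H3)** $\|1_U\psi\|\le C_0\|\psi\|$, and $\limsup_{r\to0}\|P_U^k(P-P_U)\|\le C_0\rho^k$ for each $k\ge0$.
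* **(H4)** There is $\theta\in(0,1]$ with $\lim_{N\to\infty}\limsup_{r\to0}|\nu(\sigma>N\mid U)-\theta|=0$.
* **(H5)** $\limsup_{r\to0}\operatorname{ess\,sup}_{U}R\circ F^j<\infty$ for each $j\ge0$.

Section 8 verifies all five in the setting of [BDT], with the usual convention that $R$ is constant on the branches of $F$. It also verifies them for Gibbs–Markov return maps with cylinder holes. **Hypotheses (H1)–(H4) are assumed throughout. Hypothesis (H5) is assumed only where stated.**

Put $\kappa=\theta\mu(U)$ and
$$b_d=\mu(\tau_Y=d)=\mu(Y)\,\nu(R\ge d),\qquad H(t)=\mu(\tau_Y>t)=\sum_{d>t}b_d .$$

**The independent model.** Let $D,\xi_1,\xi_2,\dots$ be independent, with $\mathbb P(D=d)=b_d$ and each $\xi_i$ distributed as $R$ under $\nu$. Put $S_k=\xi_1+\dots+\xi_k$. The points $D+S_k$, $k\ge0$, form a stationary renewal process. Let $\mathcal N_t$ count its points in $[1,t]$, and define
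$$Q_p(t)=\mathbb E(1-p)^{\mathcal N_t}=\mathbb P(D+S_M>t).$$
Here $M$ is independent of the other variables and $\mathbb P(M\ge k)=(1-p)^k$ for $k\ge0$. The function $Q_p$ depends only on $p$ and the law of $R$, and it decreases in $p$.

**Theorem A.** *For every $\varepsilon\in(0,1)$ there are $r_0,t_0>0$ such that, for all $r<r_0$ and all $t\ge t_0$,*
$$\max\{H(t),e^{-(1+\varepsilon)\kappa t}\}\le\mu(\tau_U>t)\le Q_{(1-\varepsilon)\theta u}(t).$$
*If (H5) holds, then moreover*
$$Q_{(1+\varepsilon)\theta u}(t)\le\mu(\tau_U>t)\le Q_{(1-\varepsilon)\theta u}(t).$$

When $Y=X$ we have $Q_p(t)=(1-p)^t$, and the theorem says that $L(r,t)\to\theta$ along every path.

Put $h(t)=-\log H(t)\in(0,\infty]$ and $\underline h(t)=t\min_{1\le n\le t}h(n)/n$.

**Theorem B.** *As $r\to0$ and $t\to\infty$ in any manner,*
$$(1-o(1))\min\{\kappa t,\underline h(t)\}\le-\log\mu(\tau_U>t)\le(1+o(1))\min\{\kappa t,h(t)\}.$$
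*In particular, if $h$ is regularly varying with index less than $1$, then*
$$-\log\mu(\tau_U>t)\sim\min\{\theta\mu(U)t,\;h(t)\}.$$

The last statement covers polynomial, log-normal and stretched exponential tails.

**Corollary.**

(a) *If $0<\alpha\le1$, then $L_{\alpha,s}=\theta$ for every tail.*

(b) *Let $1<\alpha<\infty$. Let $c_-$ and $c_+$ be the lower and upper limits of $h(t)/t^{1-1/\alpha}$. All limit points in the definition of $L_{\alpha,s}$ lie between $\min\{\theta,c_-s^{-1/\alpha}\}$ and $\min\{\theta,c_+s^{-1/\alpha}\}$. If $r\mapsto\mu(U_r)$ is continuous, the first of these is a limit point, and so*
$$L_{\alpha,s}=\theta\iff c_-\ge\theta s^{1/\alpha}.$$

(c) *If $-\log\nu(R>n)\sim cn^\gamma$ with $c>0$ and $0<\gamma<1$, then at the critical exponent $\alpha=1/(1-\gamma)$,*
$$L_{\alpha,s}=\min\{\theta,\;cs^{\gamma-1}\}.$$

(d) *If $R$ has an exponential tail, then $L(r,t)\to\theta$ as $r\to0$ and $t\to\infty$ in any manner. This includes $\alpha=\infty$, with either the upper or the lower limit in $t$. Otherwise $\liminf_{t\to\infty}L(r,t)=0$ for every $r$.*

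A large deviation bound for sums of $R$ implies the corresponding bound on the tail of $R$. So the corollary recovers the values found in [BDT, Theorem 3.2]. The case $\alpha=1$ of (a) goes back to [BSTV].

**Theorem C.** *Assume (H5), and let $\nu(R>n)$ be regularly varying with index $-1-\beta$, where $\beta\ge0$. For every $\varepsilon\in(0,1)$ there are $r_0,K>0$ such that, for $r<r_0$ and $t\ge K/\kappa$,*
$$e^{-(1+\varepsilon)\kappa t}+(2-\varepsilon)\frac{b_t}{\kappa}\le\mu(\tau_U>t)-H(t)\le e^{-(1-\varepsilon)\kappa t}+(2+\varepsilon)\frac{b_t}{\kappa}.$$
*If $\beta>0$, put $t_*=\beta\kappa^{-1}\log(1/\kappa)$. Then for each $\delta\in(0,1)$, as $r\to0$ and $t\to\infty$,*
$$\frac{H(t)}{\mu(\tau_U>t)}\longrightarrow\begin{cases}0&\text{if }t\le(1-\delta)t_*,\\ 1&\text{if }t\ge(1+\delta)t_*.\end{cases}$$

The last ratio is the probability that a surviving orbit has not visited $Y$ at all. The term $2b_t/\kappa$ agrees with the small-hole limit of the second term in [BS]. The framework of [BS] also allows norms that do not dominate $L^\infty$, which we do not treat.

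**Conventions.** A threshold implicit in "for small $r$" never depends on the time variables or on the functions $\psi,\chi$ introduced below.

We use the standard identity
$$\mu(\tau_A=d,\ f^dx\in A')=\mu(x\in A,\ \tau_A\ge d,\ f^{\tau_A}x\in A'),\qquad A'\subset A.\tag{1}$$
To prove it, let $Z_d$ be the set on the left. Since $f^{-1}(Z_d\setminus A)=Z_{d+1}$, we have $\mu(Z_d)=\mu(Z_d\cap A)+\mu(Z_{d+1})$. Now iterate, using $\mu(Z_d)\to0$. The same identity holds for $(F,\nu)$.

## 3. Runs of short excursions

Define the set of long excursions $B=\{R>1/u\}$. Since $R$ is integrable, $\nu(B)=o(u)$. Let
$$\mathcal D=\Big\{\psi\in\mathcal B:\psi\ge0,\ \int\psi=1,\ \|\psi\|\le C_0\Big\}.$$
A *test function* is either $\chi_*=1_U/(\theta u)$, or $\chi_A=1_A/\nu(A)$ for some $A\subset B$ of positive measure. Put
$$R_m=\sum_{j<m}R\circ F^j,\qquad E_m=\{y:F^jy\notin U\cup B\text{ for }0\le j<m\}.$$
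For $\psi\in\mathcal D$ and a test function $\chi$, define measures on $[0,\infty)$ by
$$V_m(I)=\int_{E_m\cap\{R_m\in I\}}\psi\cdot\chi\circ F^m,\qquad V^{\psi,\chi}=\theta u\sum_{m\ge0}V_m.$$
Write $\Lambda_m(a)=\int e^{a\mu(U)x}\,V_m(dx)$.

**Lemma 1.** *Fix $\eta>0$ and finitely many values $a\in\mathbb R$. There are $N,C$ such that, for small $r$ and all $\psi,\chi$ as above,*
$$\Lambda_m(a)\le C\quad(m<N),\qquad \Lambda_m(a)\le e^{(a-\theta)mu+\eta(1+mu)}\quad(m\ge N).\tag{2}$$
*If $\chi=\chi_*$, or if (H5) holds, then also*
$$\Lambda_m(a)\ge e^{(a-\theta)mu-\eta(1+mu)}\quad(m\ge N).\tag{3}$$

*Proof.* Fix $a$. The argument works for all sufficiently large $N$, so it handles finitely many $a$ simultaneously. Put
$$w=1_{Y\setminus B}\,e^{a\mu(U)R}-1,\qquad T\phi=P\big((1+w)1_{Y\setminus U}\phi\big).$$
Then $T$ is positive and $\Lambda_m(a)=\int\chi\,T^m\psi$.

The function $w$ depends only on $R$. It satisfies $|w|\le C_auR$, because $uR\le1$ off $B$ and $uR>1$ on $B$. By dominated convergence,
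$$w/u\to a\mu(Y)R\quad\text{in }L^1(\nu).\tag{4}$$
Summing (H2) over the values of $R$, and using the first part of (H3), gives
$$\|T-P_U\|=O(u),\qquad \|T\|=O(1),\qquad \Big|\int T\phi-\int\phi\Big|=O(u)\|\phi\|.\tag{5}$$

*Step 1: loss of memory.* Put $g_N=P_U^N1$. Then $0\le g_N\le1$ and $\int(1-g_N)\le Nu$. Apply the telescoping identity
$$P_U^N=P^N-\sum_{k=0}^{N-1}P_U^k(P-P_U)P^{N-1-k}$$
to $1$ and to $\phi-\int\phi$. By (H1), (H3) and (5), for fixed $N\ge1$ and small $r$,
$$\|g_N\|\le C_1:=1+\frac{2C_0}{1-\rho},\qquad \Big\|T^N\phi-g_N\int\phi\Big\|\le\Delta_N\|\phi\|,\tag{6}$$
where $\Delta_N=4C_0^2N\rho^{N-1}$.

*Step 2: an invariant cone.* Choose $N_0$ with $\Delta_{N_0}\le1/4$. Suppose $\phi\ge0$ and $\|\phi\|\le4C_1\int\phi$. For small $r$, (5) gives $\int T^j\phi\ge\frac12\int\phi$ for $j\le N_0$. Then (6) gives
$$\|T^{N_0}\phi\|\le2C_1\int\phi\le4C_1\int T^{N_0}\phi.$$
So this cone, which contains $\mathcal D$, is invariant under $T^{N_0}$.

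Put $c_m=\int T^m\psi$ and $\phi_m=T^m\psi/c_m$. It follows that $c_m>0$ and $\|\phi_m\|\le C_2$ for all $m$, with $C_2$ independent of $r,m,\psi$. By (5), $c_{m+1}/c_m=1+O(u)$. Since $\int\chi\le1/\theta$, this proves the first bound in (2). Applying (6) to $\phi_{m-N}$, we also get, for fixed $N$ and small $r$,
$$|\phi_m-g_N|_\infty\le2C_2\Delta_N\qquad(m\ge N).\tag{7}$$

*Step 3: the change of mass in one step.* We have
$$\frac1u\Big(\frac{c_{m+1}}{c_m}-1\Big)=\int_{Y\setminus U}\frac wu\,\phi_m-\frac1u\int_U\phi_m .$$
For $m\ge N$, replacing $\phi_m$ by $g_N$ changes the right side by $O(\Delta_N)$. By (4) and Kac's lemma, $\int_{Y\setminus U}(w/u)g_N\to a$ as $r\to0$. By invariance and (1),
$$\int_Ug_N=\nu(\sigma=N+1)=u\,\nu(\sigma>N\mid U).$$
Use (H4), taking $N$ large and then $r$ small. We obtain, for all $m\ge N$,
$$|\log(c_{m+1}/c_m)-(a-\theta)u|\le\eta u,\qquad \Big|\log\int\chi_*\phi_m\Big|\le\eta/2.$$
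The first $N$ steps contribute $O(Nu)$ to $\log c_m$. Hence
$$|\log c_m-(a-\theta)mu|\le\eta/2+\eta mu.$$
Since $\Lambda_m(a)=c_m\int\chi\phi_m$, this proves (2) and (3) for $\chi_*$.

For $\chi_A$, (7) and $g_N\le1$ give $\int\chi_A\phi_m\le e^{\eta/2}$, which proves (2). Under (H5), for small $r$,
$$\int_B(1-g_N)\le\sum_{j=1}^N\nu(U\cap F^{-j}B)=0.$$
Thus $g_N=1$ on $B$, and (7) gives $\int\chi_A\phi_m\ge e^{-\eta/2}$. This proves (3). ∎

For measures on $[0,\infty)$, write $W\preceq W'$ if $W(x,\infty)\le W'(x,\infty)$ for every $x\in\mathbb R$. This order is preserved by sums and by convolution with a positive measure. Let $\mathcal E_\lambda$ be the exponential law with rate $\lambda$.

**Lemma 2.** *Let $\theta>0$ and $q>1$. There are $\eta,a_0>0$ with the following property. Suppose measures $V_m$ on $[0,\infty)$ satisfy (2) for $a\in\{0,\pm a_0\}$, with some fixed $N,C$. Put $V=\theta u\sum_mV_m$ and $\kappa=\theta\mu(U)$. Then, for small $u$,*
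$$V\preceq q\,\mathcal E_{\kappa/q}.$$
*If (3) also holds for $a=0$, then $V\succeq q^{-1}\mathcal E_{q\kappa}$.*

*Proof.* Take $\eta<\min\{\theta,1\}$ and $a_0>\theta$. Let $x\ge0$ and $y=\mu(U)x$.

For the upper bound, use $V_m[x,\infty)\le e^{-a_0y}\Lambda_m(a_0)$ when $m<N$ or $mu<y$. Use $V_m[x,\infty)\le\Lambda_m(0)$ otherwise. Summing geometric series,
$$\begin{aligned}V[x,\infty)&\le\theta u\Big(NCe^{-a_0y}+\sum_{mu<y}e^{\eta-a_0y+(a_0-\theta+\eta)mu}+\sum_{mu\ge y}e^{\eta-(\theta-\eta)mu}\Big)\\&\le e^\eta\Big(\frac{\theta}{a_0-\theta+\eta}+\frac\theta{\theta-\eta}+o(1)\Big)e^{-(\theta-\eta)y},\end{aligned}$$
where $o(1)$ is uniform in $x$.

For the lower bound, consider those $m$ with $1+mu\ge(1+\eta)(1+y)$. For small $u$ they satisfy $m\ge N$. They also satisfy $mu-y\ge\frac\eta{1+\eta}(1+mu)$. If $a_0$ is large in terms of $\eta$, then
$$V_m[0,x]\le e^{a_0y}\Lambda_m(-a_0)\le e^{-a_0(mu-y)-\theta mu+\eta(1+mu)}\le\eta\,e^{-\theta mu-\eta(1+mu)}.$$
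Subtract this from (3) with $a=0$, and sum over these $m$:
$$V(x,\infty)\ge(1-\eta)e^{-\eta}\frac{\theta}{\theta+\eta}\,e^{-(\theta+\eta)((1+\eta)y+\eta+u)}.$$

Choose $\eta$ small, then $a_0$ large, then $u$ small. Since $\theta y=\kappa x$, both claims follow for $x\ge0$. The bounds at $x=0$ also cover $x<0$. ∎

## 4. Decomposition at the long excursions

For $y\in Y$ let $\hat\tau(y)=\inf\{n\ge0:f^ny\in U\}$. Put
$$G_\psi(x)=\int_{\{\hat\tau>x\}}\psi,\qquad G^p(x)=\mathbb P(S_M>x).$$
Define a measure $\pi$, and functions $\Gamma_\lambda$ on $[0,\infty)$, by
$$\pi=\mu(Y)\sum_{n>1/u}\nu(R=n)\,\delta_n,\qquad \Gamma_\lambda(x)=\sum_{k\ge0}\lambda^{-k}\big(\pi^{*k}*\mathcal E_\lambda^{*(k+1)}\big)(x,\infty).$$
The function $\Gamma_\lambda(x)$ decreases in both $\lambda$ and $x$. The total mass $|\pi|$ is $o(\kappa)$. Hence, for $\lambda$ comparable to $\kappa$ and uniformly in $x\ge0$,
$$e^{-\lambda x}\le\Gamma_\lambda(x)\le e^{-\lambda x}+o(1).\tag{8}$$

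**Proposition 3.** *Fix $q>1$. For small $r$ and all $x\ge0$ the following hold.*

(i) *For $\psi\in\mathcal D$, we have $q^{-1}e^{-q\kappa x}\le G_\psi(x)\le q\Gamma_{\kappa/q}(x)$. Under (H5), also $G_\psi(x)\ge q^{-1}\Gamma_{q\kappa}(x)$.*

(ii) *For fixed $c>0$ and $p=c\theta u$, we have $q^{-1}\Gamma_{qc\kappa}(x)\le G^p(x)\le q\Gamma_{c\kappa/q}(x)$.*

*Proof.* (i) Let $J(y)$ count the visits of $y,Fy,F^2y,\dots$ to $B$ strictly before this sequence first enters $U$. It is finite almost everywhere by ergodicity. Let $W_k^\psi$ be the image of the measure $\psi1_{\{J=k\}}\nu$ under $\hat\tau$. By definition,
$$W_0^\psi=V^{\psi,\chi_*}.$$

Fix $k\ge1$ and put $A_j=B\cap\{J=k,\ \hat\tau=j\}$. Splitting an orbit at its first visit to $B$ gives the exact identity
$$W_k^\psi=\frac1{\theta u}\sum_{j:\,\nu(A_j)>0}\nu(A_j)\,V^{\psi,\chi_{A_j}}*\delta_j.\tag{9}$$

A point $y\in B$ has $J(y)=k$ exactly when $y\notin U$ and $J(Fy)=k-1$. In that case $\hat\tau(y)=R(y)+\hat\tau(Fy)$. Therefore
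$$\sum_j\nu(A_j)\delta_j\le\sum_{n>1/u}\nu(R=n)\,\delta_n*W_{k-1}^{\psi_n},\qquad \psi_n=\frac{P1_{\{R=n\}}}{\nu(R=n)}.\tag{10}$$
Terms with $\nu(R=n)=0$ are omitted, and $\psi_n\in\mathcal D$ by (H2). Under (H5), $\nu(U\cap B)=0$ for small $r$, so (10) is an equality.

By Lemmas 1 and 2, $V^{\psi,\chi}\preceq q\mathcal E_{\kappa/q}$ for all $\psi$ and $\chi$. Induction on $k$, using (9) and (10), yields
$$W_k^\psi\preceq(q\mathcal E_{\kappa/q})^{*(k+1)}*(\pi/\kappa)^{*k}=q\,(\kappa/q)^{-k}\,\pi^{*k}*\mathcal E_{\kappa/q}^{*(k+1)}$$
for all $\psi\in\mathcal D$. Summing over $k$ gives the upper bound.

Under (H5), the same induction gives the reverse inequality with $q$ replaced by $1/q$. Without (H5), we still have $W_0^\psi\succeq q^{-1}\mathcal E_{q\kappa}$.

(ii) Let $V_m$ be the $m$-th convolution power of $(1-p)\sum_{n\le1/u}\nu(R=n)\delta_n$, and put $V=p\sum_mV_m$. By (4),
$$\Lambda_m(a)=\Big((1-p)\Big(1+\int w\Big)\Big)^m=e^{(a-c\theta+o(1))mu}.$$
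So Lemma 2 applies with $c\theta$ in place of $\theta$. Splitting at the summands larger than $1/u$ shows that the law of $S_M$ is
$$\sum_{k\ge0}V^{*(k+1)}*\Big(\frac{(1-p)\pi}{c\kappa}\Big)^{*k}.$$
Apply Lemma 2 with $\sqrt q$ in place of $q$, and use $q^{-1/2}\le1-p\le1$. ∎

By (1), conditionally on $\tau_Y=d$, the entrance point into $Y$ has density $\psi^{(d)}=P1_{\{R\ge d\}}/\nu(R\ge d)$. This density lies in $\mathcal D$ by (H2). Since $U\subset Y$,
$$\mu(\tau_U>t)=H(t)+\sum_{d=1}^tb_dG_{\psi^{(d)}}(t-d),\qquad Q_p(t)=H(t)+\sum_{d=1}^tb_dG^p(t-d).$$
Put
$$\Sigma_\lambda(t)=\sum_{x=0}^{t-1}b_{t-x}\Gamma_\lambda(x).$$
For fixed $q>1$ and $c>0$, Proposition 3 gives, for small $r$ and every $t\ge1$,
$$q^{-1}e^{-q\kappa t}\le\mu(\tau_U>t)\le H(t)+q\Sigma_{\kappa/q}(t),\tag{11}$$
$$\mu(\tau_U>t)\ge H(t)+q^{-1}\Sigma_{q\kappa}(t)\qquad\text{under (H5)},\tag{12}$$
$$q^{-1}\Sigma_{qc\kappa}(t)\le Q_{c\theta u}(t)-H(t)\le q\Sigma_{c\kappa/q}(t).\tag{13}$$

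## 5. Proof of Theorem A

It remains to remove the prefactors $q^{\pm1}$. For long times we absorb them into the rate.

**Lemma 4.** *Given $q>1$ and $\delta\in(0,1)$, there is $q'\in(1,q]$ such that*
$$\Sigma_{\lambda/q}(t)\ge q'\,\Sigma_\lambda(t)$$
*for small $r$, all $\lambda\in[\kappa/2,2\kappa]$ and all $t\ge\delta/\kappa$.*

*Proof.* Let $n=\lfloor\delta/(2\kappa)\rfloor$. Then $2n\le t$, and $\delta/8\le\lambda n\le\delta$ for small $r$.

For $0\le x<n$, (8) gives $\Gamma_\lambda(x)\le2\le15\,\Gamma_\lambda(x+n)$. Also $b_{t-x}\le b_{t-x-n}$, since $b_d$ is non-increasing. So the terms with $x\ge n$ contribute at least $1/16$ of $\Sigma_\lambda(t)$.

Replacing $\lambda$ by $\lambda/q$ multiplies the $k=0$ term of $\Gamma_\lambda(x)$ by $e^{(1-1/q)\lambda x}$, and every other term by at least $q$. For $x\ge n$, it therefore multiplies $\Gamma_\lambda(x)$ by at least $q''=\min\{q,e^{(1-1/q)\delta/8}\}$. Take $q'=1+(q''-1)/16$. ∎

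For short times we use the concavity of $t\mapsto\mu(\tau_U\le t)$, a known consequence of (1); compare [HLV].

**Lemma 5.** (i) *If $r\to0$ and $\kappa t\to\ell\in(0,\infty)$, then $\limsup\mu(\tau_U>t)\le e^{-\ell}$.*

(ii) *For each $\delta\in(0,1)$ there is $t_0$ such that, for small $r$ and $t_0\le t\le\delta/\kappa$,*
$$(1-\delta)\kappa t\le\mu(\tau_U\le t)\le(1+\delta)\kappa t.$$

*Proof.* (i) By (8) and dominated convergence, $\Sigma_{\kappa/q}(t)\to e^{-\ell/q}$. Apply (11) and let $q\downarrow1$.

(ii) By (1),
$$\mu(\tau_U\le t)=\sum_{d=1}^t\mu(U\cap\{\tau_U\ge d\}).\tag{14}$$
So $\mu(\tau_U\le t)/(\kappa t)$ is non-increasing in $t$. By (i), at $t=\lceil\delta/\kappa\rceil$ its lower limit is at least $(1-e^{-\delta})/\delta>1-\delta$. This proves the lower bound.

If $y\in U$ has $\sigma(y)\le N$ and $\tau_U(y)>Nn$, then there are $0\le j<k\le N$ with $R(F^jy)>n$ and $F^ky\in U$. By (H2), for given $j,k$ the set of such points has $\nu$-measure at most
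$$\int_UP^{k-j}1_{\{R>n\}}\le C_0u\,\nu(R>n).$$
Hence
$$\mu(\tau_U>Nn\mid U)\le\nu(\sigma>N\mid U)+C_0N^2\nu(R>n).$$
Choose $N$, and then $n$, so that the right side is at most $(1+\delta/2)\theta$ for small $r$. Now (14) is at most $Nn\,\mu(U)+(1+\delta/2)\kappa t$. Take $t_0=2Nn/(\delta\theta)$. ∎

*Proof of Theorem A.* The bound $\mu(\tau_U>t)\ge H(t)$ holds because $U\subset Y$.

**Short times.** Stationarity of the renewal process gives $\mathbb E\mathcal N_t=\mu(Y)t$. Also $\mathcal N_t\le t$. Therefore
$$p\mu(Y)t\,(1-pt/2)\le1-Q_p(t)\le p\mu(Y)t.$$
Choose $\delta\in(0,\varepsilon)$ so small that
$$(1+\varepsilon)\big(1-\delta/\mu(Y)\big)\ge1+\delta,\qquad 1-(1+\delta)y\ge e^{-(1+\varepsilon)y}\quad(0\le y\le\delta).$$
For $t_0\le t\le\delta/\kappa$, all the assertions now follow from Lemma 5(ii).

**Long times.** Let $t\ge\delta/\kappa$. The bound $\mu(\tau_U>t)\ge e^{-(1+\varepsilon)\kappa t}$ follows from (11) with $q$ close to $1$.

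For the other bounds, put $q=(1+\varepsilon)^{1/3}$, take $q'$ from Lemma 4, and put $q_1=\sqrt{q'}\le q$. Apply (11) and (13) with $q_1$ in place of $q$. Using Lemma 4 and monotonicity in $\lambda$, and suppressing the argument $t$,
$$\mu(\tau_U>t)-H\le q_1\Sigma_{\kappa/q}\le q_1^{-1}\Sigma_{\kappa/q^2}\le q_1^{-1}\Sigma_{q_1\kappa/q^3}\le Q_{\theta u/q^3}-H.$$
Since $q^{-3}\ge1-\varepsilon$, this gives the upper bound. Under (H5), (12) and (13) give in the same way
$$\mu(\tau_U>t)-H\ge q_1^{-1}\Sigma_{q\kappa}\ge q_1\Sigma_{q^2\kappa}\ge q_1\Sigma_{q^3\kappa/q_1}\ge Q_{q^3\theta u}-H.$$
This is the remaining lower bound. ∎

## 6. Proof of Theorem B and the Corollary

*Proof of Theorem B.* The upper bound on $-\log\mu(\tau_U>t)$ is contained in Theorem A.

For the lower bound, pass to a sequence along which $\kappa t\to\ell\in[0,\infty]$. If $\ell<\infty$, Lemma 5 gives $-\log\mu(\tau_U>t)\ge(1-o(1))\kappa t$, which suffices.

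Suppose $\ell=\infty$. For each fixed $n_0\le t$ we have $\underline h(t)\ge\min\{t\min_{n\le n_0}h(n)/n,\ h(n_0)\}$, so $\underline h(t)\to\infty$. Fix $\varepsilon\in(0,1)$ and put
$$\zeta=(1-\varepsilon)\min\{\kappa,\underline h(t)/t\},\qquad I=\mathbb E\,e^{\zeta\min(D-1,t)}.$$
Then $\zeta\to0$ and $\zeta t\to\infty$.

For $0\le n\le t$ we have $e^{\zeta n}\le H(n)^{\varepsilon-1}$, where $H(0)=1$. So the integrand of $I$ is dominated by $H(D-1)^{\varepsilon-1}$. This variable is integrable for every tail, because
$$\sum_{d:\,b_d>0}\big(H(d-1)-H(d)\big)H(d-1)^{\varepsilon-1}\le\int_0^1v^{\varepsilon-1}\,dv.$$
Hence $I\to1$ by dominated convergence. It follows that, eventually,
$$\mathbb E\,e^{\zeta\min(\xi_1,t+1)}=1+(e^\zeta-1)\sum_{d=1}^{t+1}e^{\zeta(d-1)}\nu(R\ge d)\le1+\frac{(e^\zeta-1)I}{\mu(Y)}\le1+\Big(1-\frac{3\varepsilon}4\Big)\theta u.$$

Take $p=(1-\varepsilon/2)\theta u$. Replacing $D$ and each $\xi_i$ by its minimum with $t+1$ does not change the event $\{D+S_M\ge t+1\}$. By Theorem A and Markov's inequality,
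$$\mu(\tau_U>t)\le Q_p(t)\le e^{-\zeta t}\,I\,p\sum_{k\ge0}\Big(1-\frac{\varepsilon\theta u}4\Big)^k\le\frac8\varepsilon\,e^{-\zeta t}.$$
Since $\zeta t\to\infty$ and $\varepsilon$ is arbitrary, the lower bound follows.

Finally, if $h$ is regularly varying with index less than $1$, then $h(n)/n$ has negative index. So $\underline h\sim h$ by [BGT, Theorem 1.5.3]. ∎

*Proof of the Corollary.* (a) Here $\kappa t$ is bounded, while $\underline h(t)\to\infty$.

(b) Put $\gamma=1-1/\alpha$. Along the path, $t\mu(U)\sim s^{1/\alpha}t^\gamma$. If $0<c<c_-$, then $h(n)/n\ge cn^{\gamma-1}\ge ct^{\gamma-1}$ for $n_0\le n\le t$, with a suitable $n_0$. For large $t$, the bound $h(n)/n\ge ct^{\gamma-1}$ also holds for the finitely many $n<n_0$. Thus $\liminf\underline h(t)/t^\gamma\ge c_-$, and Theorem B gives the stated range.

If $\mu(U_r)$ is continuous in $r$, every large integer $t$ occurs on the path. A sequence with $h(t)/t^\gamma\to c_-$ then attains the lower endpoint.

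(c) Summing the tail gives $h(t)\sim ct^\gamma$. Apply (b), noting that $1/\alpha=1-\gamma$.

(d) The tail of $R$ is exponential exactly when $\inf_nh(n)/n>0$. In that case both minima in Theorem B equal $\kappa t$ for small $r$. Otherwise $\liminf h(t)/t=0$, and we use $\mu(\tau_U>t)\ge H(t)$. ∎

## 7. Proof of Theorem C

Write $b(x)=b_{\lceil x\rceil}$ for $x>0$, so that $\pi(x,\infty)\le b(x)$. Potter's bounds [BGT, Theorem 1.5.6] give $b(x/y)\le Cy^{\beta+2}b(x)$ for $y\ge1$.

Fix $\eta\in(0,1/4)$ and let $\lambda\in[\kappa/2,2\kappa]$. We claim that, as $r\to0$ and $\kappa t\to\infty$,
$$(1-o(1))\Big(e^{-\lambda t}+\frac{2b_t}\lambda\Big)\le\Sigma_\lambda(t)\le\frac2\eta e^{-(1-\eta)^3\lambda t}+\Big(\frac2{(1-\eta)^{2+2\beta}}+o(1)\Big)\frac{b_t}\lambda.\tag{15}$$
The expansion follows from (11), (12) and (15), on taking $q-1$ and $\eta$ small. Constants in front of the exponentials are absorbed because $\kappa t\to\infty$.

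**Lower bound in (15).** Eventually $t>1/u$, so $\pi(t,\infty)=b_{t+1}$. Keeping only $k=0,1$ gives $\Gamma_\lambda(x)\ge e^{-\lambda x}+b_{t+1}/\lambda$ for $x\le t$. Therefore
$$\Sigma_\lambda(t)\ge b_t\sum_{0\le x<t/2}e^{-\lambda x}+e^{-\lambda t}\sum_{d\le t/2}b_d+(1-H(t))\frac{b_{t+1}}\lambda .$$
The three terms are asymptotic to $b_t/\lambda$, $e^{-\lambda t}$ and $b_t/\lambda$ respectively.

**Two estimates for $\Gamma_\lambda$.** Put $\omega=|\pi|/\lambda=o(1)$. The $k$-th term of $\Gamma_\lambda(x)$ is $\omega^k\,\mathbb P(Z_k+Z_k'>x)$, where $Z_k$ and $Z_k'$ are independent with laws $(\pi/|\pi|)^{*k}$ and $\mathcal E_\lambda^{*(k+1)}$. Since $\int x\,\pi(dx)\to0$,
$$\sum_{x=0}^\infty\Gamma_\lambda(x)\le\Gamma_\lambda(0)+\frac1\lambda\sum_{k\ge0}(k+1)\omega^k+\frac{\int x\,\pi(dx)}{\lambda}\sum_{k\ge1}k\omega^{k-1}=\frac{1+o(1)}\lambda.\tag{16}$$

Now let $\lambda x\to\infty$. Markov's inequality gives
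$$\sum_{k\ge0}\omega^k\,\mathbb P\big(Z_k'>(1-\eta)x\big)\le\sum_{k\ge0}\omega^k\eta^{-k-1}e^{-(1-\eta)^2\lambda x}\le\frac2\eta e^{-(1-\eta)^2\lambda x}.$$
On the remaining part of the event $\{Z_k+Z_k'>x\}$ we have $Z_k>\eta x$, which is impossible for $k=0$. By a union bound and Potter's bounds, the terms with $k\ge2$ contribute at most
$$\sum_{k\ge2}k\omega^{k-1}\frac{b(\eta x/k)}\lambda\le C_\eta\frac{b(x)}\lambda\sum_{k\ge2}k^{\beta+3}\omega^{k-1}=o\Big(\frac{b(x)}\lambda\Big).$$
For $k=1$, either $Z_1>(1-\eta)x$, or both $Z_1$ and $Z_1'$ exceed $\eta x$. This contributes at most
$$\frac{b((1-\eta)x)}\lambda+\frac{b(\eta x)}\lambda\,\mathbb P(Z_1'>\eta x),$$
and the last probability tends to $0$. Altogether,
$$\Gamma_\lambda(x)\le\frac2\eta e^{-(1-\eta)^2\lambda x}+\big((1-\eta)^{-1-\beta}+o(1)\big)\frac{b(x)}\lambda.\tag{17}$$

**Upper bound in (15).** Split $\Sigma_\lambda(t)$ into three ranges.

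* By (16), the range $x\le\eta t$ contributes at most $(1+o(1))\,b((1-\eta)t)/\lambda$.
* Since $\sum_db_d=1$, the range $x\ge(1-\eta)t$ contributes at most $\Gamma_\lambda((1-\eta)t)$, which is bounded by (17).
* The middle range contributes at most $t\,b(\eta t)\Gamma_\lambda(\eta t)$. By (17), this is at most $C_\eta(b_t/\lambda)(\lambda te^{-\eta\lambda t/2}+tb_t)$. It is $o(b_t/\lambda)$, because $tb_t\to0$ for a summable non-increasing sequence.

Adding these bounds and using regular variation proves (15).

**The cutoff.** Let $\beta>0$. By Karamata's theorem, $H(t)\sim tb_t/\beta=t^{-\beta+o(1)}$. Take $\varepsilon$ small in terms of $\delta$ and $\beta$.

If $t\le1/\kappa$, then $\mu(\tau_U>t)\ge e^{-2}$ by Theorem A, while $H(t)\to0$. If $1/\kappa\le t\le(1-\delta)t_*$, then
$$H(t)\le\kappa^{\beta-o(1)},\qquad \mu(\tau_U>t)\ge\kappa^{(1+\varepsilon)(1-\delta)\beta}.$$
In both cases the ratio tends to $0$.

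If $t\ge(1+\delta)t_*$, then $b_t/\kappa=O(H(t)/(\kappa t))=o(H(t))$. The function $t^{\beta+\varepsilon}e^{-(1-\varepsilon)\kappa t}$ decreases on this range, and its value at $(1+\delta)t_*$ tends to $0$. So $e^{-(1-\varepsilon)\kappa t}=o(H(t))$ as well, and the expansion gives $\mu(\tau_U>t)\sim H(t)$. ∎

## 8. Verification of the hypotheses

In both classes below we use the identity
$$P_U^{k-1}(P-P_U)\psi=P^k(1_{U\cap\{\sigma\ge k\}}\psi).\tag{18}$$

### 8.1. The setting of Bruin, Demers and Todd

Let $Y$ be an interval. Suppose $F$ is continuous and strictly monotone on each interval of a countable partition $\mathcal Z$, and $R$ is constant on each of these intervals. Let $\mathcal Z^k$ be the partition into $k$-cylinders. Let $m$ be a non-atomic conformal probability measure for a potential $\Phi$, with transfer operator $\mathcal L$, and suppose $\nu\ll m$. Write $\Phi_k=\sum_{j<k}\Phi\circ F^j$. The conditions (F1)–(F4) of [BDT] are:

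* (F1) $|e^{\Phi_k(x)-\Phi_k(y)}-1|\le C_d|F^kx-F^ky|$ on each $k$-cylinder.
* (F2) $\sum_{Z\in\mathcal Z}\sup_Ze^\Phi<\infty$.
* (F3) $\sup e^{\Phi_k}<\inf\mathcal L^k1$ for some $k$.
* (F4) For each interval $J$ there is $k$ with $\inf\mathcal L^k1_J>0$.

We use the following consequences, proved in [BDT, §2] from Rychlik's theorem [Ry]. The operator $\mathcal L$ has a spectral gap on $BV$. The density $g=d\nu/dm$ lies in $BV$ and is bounded away from $0$. For some $\rho_1<1$ and every $k$,
$$\sup e^{\Phi_k}\le C\rho_1^k,\qquad \sum_{Z\in\mathcal Z^k}\sup_Ze^{\Phi_k}<\infty.\tag{19}$$

**Proposition 6.** *Assume (F1)–(F4), and that either $R$ is bounded or $\inf_{Z\in\mathcal Z}m(FZ)>0$. Let $U_r\ni z$ be intervals with diameter tending to $0$. Then (H1)–(H3) hold with $\mathcal B=BV$.*

*Suppose also that every iterate of $F$ is continuous at $z$. Then (H5) holds, and (H4) holds in each of the following cases.*

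* *The point $z$ is not periodic. Then $\theta=1$.*
* *The point $z$ has prime $F$-period $\ell$, the density $g$ is continuous at $z$, and $F^\ell$ has a single monotone branch near $z$ whose inverse $v$ satisfies $vU_r\subset U_r$. Then $\theta=1-e^{\Phi_\ell(z)}$.*

The periodic assumptions are condition (P) of [BDT] together with the inclusion $vU_r\subset U_r$, which is used implicitly in [BDT, §2.3].

The large image assumption follows from condition (U) of [BDT] at $r=0$, which gives large images for an iterate $F^{n_1}$. Indeed, $F$ is onto modulo null sets, so each $FZ$ contains the $F^{n_1}$-image of an $n_1$-cylinder. When $Y=X$, we need no form of (U).

*Proof.* Since $P\psi=g^{-1}\mathcal L(g\psi)$, the spectral gap gives (H1). By (F1), the variation of $e^{\Phi_k}$ on $Z\in\mathcal Z^k$ is at most $C\sup_Ze^{\Phi_k}$. Hence, for every interval $J\subset Z$,
$$\|P^k(1_J\psi)\|\le C\sup_Ze^{\Phi_k}\,\|\psi\|,\tag{20}$$
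with $C$ independent of $k$.

*(H2).* By (F1) and conformality, $\sup_Ze^\Phi\le Cm(Z)/m(FZ)$. With large images, sum (20) over the branches on which $R=n$. If $R$ is bounded, only finitely many $n$ occur, and (F2) suffices.

*(H3).* Indicators of intervals are uniformly bounded multipliers on $BV$. The set $U\cap\{\sigma\ge k\}$ meets each $k$-cylinder in at most $k$ intervals. By (18) and (20),
$$\|P_U^{k-1}(P-P_U)\|\le Ck\sum_{Z\in\mathcal Z^k,\ Z\cap U\ne\emptyset}\sup_Ze^{\Phi_k}.$$
At most two of these cylinders are not contained in $U$. The sum over the others tends to $0$ as $r\to0$, by (19) and dominated convergence. So the upper limit is $O(k\rho_1^k)$, which gives (H3) after increasing $\rho$ and $C_0$.

*(H5).* We may assume large images. We show by induction on $j$ that some neighbourhood of $z$ is, modulo null sets, a finite union of intervals $J$, each contained in a $j$-cylinder. This is trivial for $j=0$.

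Given the statement for $j$, shrink the neighbourhood so that its $F^{j+1}$-image has measure less than $\inf_Zm(FZ)$. This is possible by continuity at $z$. Then each interval $F^jJ$ contains no element of $\mathcal Z$, so it meets at most two elements in positive measure. This proves the statement for $j+1$, and shows that $R\circ F^j$ is essentially bounded near $z$.

*(H4).* Fix $N$ and take $r$ small. If $z$ is not periodic, continuity gives $\sigma>N$ on $U$. In the periodic case, a point of $U$ can return at a time $j\le N$ only if $\ell$ divides $j$, and it then lies in $v^{j/\ell}U\subset vU$. So, for $N\ge\ell$,
$$\nu(\sigma\le N\mid U)=\frac{\nu(vU)}{\nu(U)}\longrightarrow e^{\Phi_\ell(z)},$$
by conformality, (F1) and continuity of $g$ at $z$. The limit is less than $1$ by (19). ∎

### 8.2. Gibbs–Markov return maps with cylinder holes

Let $F$ be a mixing Gibbs–Markov shift with big images. Suppose $R$ is constant on $1$-cylinders, and let the holes be the cylinders around a point $z$. We use the following standard facts [AD]. The estimate (H1) holds in the symbolic Lipschitz norm, and each $n$-cylinder $Z$ satisfies
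$$\|P^n(1_Z\psi)\|_{\rm Lip}\le C\nu(Z)\|\psi\|_{\rm Lip},\qquad \nu(Z)\le C\rho^n.\tag{21}$$

Let $\mathcal B$ consist of the sums $\sum_i1_{Z_i}\psi_i$, where each $Z_i$ is a cylinder or $Y$ and $\sum_i\|\psi_i\|_{\rm Lip}<\infty$. The norm is the infimum of this sum over all representations. Cylinders are nested or disjoint, so multiplication by the indicator of a cylinder has norm at most $1$.

It suffices to check (H1) and (H2) on a single term $1_Z\psi$, where $Z$ has length $l\ge0$. If $l\le n$, write $P^n=P^{n-l}P^l$ and use (21) and the Lipschitz version of (H1). If $l>n$, write $Z=Z'\cap F^{-n}Z''$ with $Z'$ an $n$-cylinder. Then
$$P^n(1_Z\psi)=1_{Z''}P^n(1_{Z'}\psi),$$
which has norm at most $C\nu(Z')\|\psi\|_{\rm Lip}$. These bounds give (H1). The same formula with $n=1$, together with (21) summed over $1$-cylinders, gives (H2).

If $U$ has length at least $k$, then $U\cap\{\sigma\ge k\}$ is $U$ with at most $k-1$ disjoint cylinders removed. By (18) and (H1), $\|P_U^{k-1}(P-P_U)\|\le Ck\rho^k+u$. This gives (H3).

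Hypothesis (H5) holds because $R\circ F^j$ is constant on long cylinders. Hypothesis (H4) follows as in Proposition 6, where now $vU\subset U$ and the continuity conditions are automatic. So the theorems apply at every point $z$.

### 8.3. Examples

**Arbitrary tails.** The generalised Farey maps of [BDT, §4.1] have full-branched piecewise linear return maps. They realise any fully supported integrable law for $R$. In particular, part (c) of the Corollary occurs for every $c>0$ and $\gamma\in(0,1)$.

**Intermittent maps.** For $0<a<1$, let $f(x)=x+2^ax^{1+a}$ on $[0,\frac12)$ and $f(x)=2x-1$ on $[\frac12,1]$. Let $\mu$ be the absolutely continuous invariant probability measure. Suppose the orbit of $z$ avoids $0$. Take $Y=[x_0,1]$, where $x_0<z$ is an iterated preimage of $\frac12$ under the left branch.

It is standard that the return map is a mixing Markov map with uniform expansion, bounded distortion and finitely many images, and that $\nu(R>n)\sim cn^{-1/a}$. Proposition 6 applies to symmetric intervals around $z$. Thus $L_{\alpha,s}=\theta$ for all $0<\alpha\le1$, and the cutoff occurs at
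$$t_*\sim\frac{1-a}{a}\cdot\frac{\log(1/\mu(U))}{\theta\,\mu(U)}.$$

**Hypothesis (H5) cannot be dropped from the two-sided comparison.** For the same map, take $Y=[\frac12,1]$ and $U=[\frac12,\frac12+r]$. Then $\operatorname{ess\,inf}_UR\to\infty$, so $|P1_U|_\infty\to0$ by (H2). Hence (H4) holds with $\theta=1$.

The set $B$ is an interval with left endpoint $\frac12$ and measure $o(u)$, so $B\subset U$ for small $r$. Only $k=0$ then occurs in the proof of Proposition 3(i). For fixed $q>1$ and small $r$, this gives
$$\mu(\tau_U>t)-H(t)\le q\sum_{x=0}^{t-1}b_{t-x}e^{-\kappa x/q}\sim\frac{q\,b_t}{1-e^{-\kappa/q}}\qquad(t\to\infty).$$
As $r\to0$ and $q\downarrow1$, the coefficient of $b_t/\kappa$ here tends to $1$. By (13) and (15), the corresponding coefficient for $Q_{(1+\varepsilon)u}(t)-H(t)$ tends to $2/(1+\varepsilon)>1$. So the lower bound by $Q_{(1+\varepsilon)u}$ fails for these holes, although Theorem B and the Corollary still apply to them.
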